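\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rest}{\mathbin{\restriction}}
\newcommand{\Baire}{{}^{\omega_2}\omega_2}
\newcommand{\Seq}{{}^{<\omega_2}\omega_2}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}

\title[Homogeneous Kurepa trees and continuous images]{Homogeneous Kurepa trees,
continuous images, and V\"a\"an\"anen's game}
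\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E05, 03E35, 03E47}
\keywords{Kurepa trees, homogeneous trees, higher Baire space, Cantor--Bendixson theorem}

\begin{document}

\begin{abstract}
  Starting from an inaccessible cardinal, Lambie-Hanson and Stejskalov\'a produced a
  model of $\GCH$ in which $\omega_2$-Kurepa trees exist, none of their branch sets is a
  continuous image of $\Baire$, and every closed subset of $\Baire$ becomes
  $\omega_1$-perfect after the removal of at most $\omega_2$ points. We give a simpler
  proof of this theorem. We force with a product of homogeneous trees, and derive both
  conclusions about $\Baire$ from one property of continuous functions in the extension.
\end{abstract}

\maketitle

\section{Introduction}

An uncountable closed subset $E$ of the Baire space ${}^\omega\omega$ is well behaved in
two respects:
\begin{enumerate}
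  \item[(i)] some continuous function maps ${}^\omega\omega$ onto $E$;
  \item[(ii)] $E$ becomes perfect once countably many points are discarded.
\end{enumerate}
Kurepa trees test how much of this survives in the space $\Baire$. The analogues of (ii)
are measured by V\"a\"an\"anen's notion of a $\delta$-perfect set \cite{vaananen}, which is
defined by a game of length $\delta$. Under $\CH$, the set $[S]$ of cofinal branches of an
$\omega_2$-Kurepa tree $S \subseteq \Seq$ has no nonempty $(\omega_1+1)$-perfect subset
(see \cite[\S 4]{lhs}). In the presence of such a tree, $\omega_1$-perfectness is therefore
the most that one can ask for.

The analogues of (i) were studied by L\"ucke and Schlicht. At $\omega_2$, their results
include the following.
\begin{itemize}
  \item If $2^{\omega_1} = \omega_2$, then (i) fails for some nonempty closed subset of
  $\Baire$ \cite[Theorem 1.5]{ls_continuous}.
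  \item If $\CH$ fails, then (i) fails for $[S]$ whenever $S$ is an $\omega_2$-Kurepa tree
  with more than $2^{\omega_1}$ cofinal branches \cite[Theorem 1.1]{ls_descriptive}.
  \item In $L$, the space $\Baire$ retracts onto $[S]$ for some $\omega_2$-Kurepa tree $S$
  \cite[Theorem 1.7]{ls_descriptive}.
\end{itemize}
They asked if, under $\CH$, some $\omega_2$-Kurepa tree must satisfy (i), provided that
there are any \cite[Question 6.2]{ls_descriptive}. Lambie-Hanson and Stejskalov\'a showed
that the answer is no, in a model that also has the optimal form of (ii). Our purpose is
to give a simpler proof of their result, \cite[Theorem B and Theorem 5.1]{lhs}.

\begin{thma}[Lambie-Hanson--Stejskalov\'a]
  Let $\kappa$ be inaccessible. Then some forcing extension satisfies the following:
  \begin{enumerate}
    \item $\kappa = \omega_3$;
    \item $\GCH$;
    \item $\omega_2$-Kurepa trees exist;
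    \item no continuous function maps $\Baire$ onto $[S]$ for an $\omega_2$-Kurepa tree
    $S \subseteq \Seq$;
    \item each closed $E \subseteq \Baire$ has a subset $X$ of size at most $\omega_2$ for
    which $E \setminus X$ is $\omega_1$-perfect.
  \end{enumerate}
\end{thma}

The proof in \cite{lhs}, which is the only earlier one we know, uses the product of a
L\'evy collapse with a poset adding a countably closed Kurepa tree together with its
branches. It projects this product onto small posets and shows that the quotients are
countably closed. Two separate forcing arguments follow. For (4), a continuous surjection
is approximated by a monotone map on $\Seq$, and conditions are built together with
approximations to a new branch and to its preimage. For (5), a quotient is decomposed into
$\kappa$ blocks, each block is projected onto the first, and Player II moves through the
resulting $\kappa$ mutually generic filters.

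The simplification comes from the fact that Player II has no need of mutual genericity.
It is enough that each condition belong to \emph{some} filter in the final model that is
generic over the intermediate model. For a product of homogeneous trees, such a filter is
obtained by writing the condition over the beginning of the generic object. We therefore
first add a homogeneous tree, and then force with a product whose factors are copies of
this tree and collapsing trees. The product lemma now replaces the analysis of quotients,
and the decomposition into blocks and all of the projections disappear. Moreover, the
values of a name under these filters form a family of sets, which we call a \emph{scheme},
from which both (4) and (5) follow by short arguments that do not mention forcing.

Several ingredients are borrowed. Adding a homogeneous tree and then branches through it,
so that the two steps together have a closed dense subset, goes back to Kunen
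\cite{kunen}. Jin and Shelah \cite{jin_shelah} used this method with a L\'evy collapse to
obtain Kurepa trees at $\omega_1$. The use of homogeneity over an intermediate model is
Solovay's \cite{solovay}. Proposition \ref{prop: image} is a form of Silver's splitting
argument \cite{silver}, as is the proof of (4) in \cite{lhs}. Also from \cite{lhs} come the
use of a countably closed tree and the idea that Player II should play values of one name
while following a decreasing sequence of conditions. Schemes play the part that a
countably closed dense family of positive sets for an ideal plays in \cite{vaananen}.

Section \ref{section: prelim} describes the tree. In Section \ref{section: schemes} we
define schemes and prove their two consequences. In Section \ref{section: model} we
construct the model and deduce Theorem A, and Section \ref{section: questions} contains
two questions.

\subsection{Notation and conventions}
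For sequences $\sigma$ and $\tau$, we write $\sigma \sqsubseteq \tau$ if $\tau$ extends
$\sigma$. A poset is \emph{countably closed} if its countable decreasing sequences have
lower bounds, and \emph{$\omega_2$-closed} if the same holds for all decreasing sequences
of length less than $\omega_2$. All posets are nonempty. We freely use the product lemma,
the $\Delta$-system lemma, nice names, and the fact that an inaccessible $\kappa$ remains
inaccessible after forcing of size less than $\kappa$; see \cite{jech}. As in \cite{lhs},
we also use that $\GCH$ can be forced, by the usual class iteration, while preserving
inaccessible cardinals.

\section{Preliminaries on trees} \label{section: prelim}

The topology of $\Baire$ has as a base the clopen sets
$N_\sigma = \{x \in \Baire \mid \sigma \sqsubseteq x\}$, for $\sigma \in \Seq$. By a
\emph{tree} we mean a set $T$ of sequences of ordinals that is closed under initial
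segments. Its level $T_\xi$ consists of its members of length $\xi$, and $T_{<\xi}$ is the
union of the earlier levels. An \emph{$\omega_2$-tree} is a tree of height $\omega_2$ whose
levels have size at most $\omega_1$. For such a tree, $[T]$ is the set of
$\omega_2$-sequences all of whose proper initial segments lie in $T$, and $T$ is
\emph{$\omega_2$-Kurepa} if $|[T]| > \omega_2$. A tree is \emph{countably closed} if it
contains the union of each of its countable chains.

If $\dom(\sigma) \leq \dom(\tau)$, then
\[
  \sigma * \tau = \sigma \cup \bigl(\tau \rest [\dom(\sigma), \dom(\tau))\bigr)
\]
is the result of writing $\sigma$ over the beginning of $\tau$. We call a tree
\emph{homogeneous} if it is closed under $*$. (This is uniform homogeneity in the sense of
\cite[Definition 6.30]{brodsky_rinot}.) In a homogeneous tree that contains the zero
sequences of all lengths below $\omega_2$, every node can be \emph{padded} with zeros to
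any greater length below $\omega_2$.

\begin{definition}
  A \emph{guide} is a sequence $a = \langle a_\xi \mid \xi < \gamma \rangle$, where
  $\gamma \leq \omega_2$, such that each $a_\xi$ is a subset of ${}^\xi 2$ of size at most
  $\omega_1$ that contains the zero sequence. The tree $T^a$ consists of all
  $\sigma \in {}^{<\gamma}2$ such that, for every $\xi \leq \dom(\sigma)$ of cofinality
  $\omega_1$, the sequence $\sigma \rest \xi$ agrees with some member of $a_\xi$ outside a
  bounded subset of $\xi$.
\end{definition}

If a guide $b$ extends a guide $a$ of length $\gamma$, then clearly $T^b_{<\gamma} = T^a$.

\begin{lemma} \label{lemma: tree}
  Suppose that $\CH$ holds and $A$ is a guide of length $\omega_2$. Then $T = T^A$ is a
  countably closed, homogeneous $\omega_2$-tree. It contains the zero sequences, and it
  contains $\sigma^\frown 0$ and $\sigma^\frown 1$ whenever it contains $\sigma$.
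\end{lemma}

\begin{proof}
  The zero sequences lie in $T$ by the definition of a guide. Nothing is required at
  successor ordinals or at limits of countable cofinality, so $T$ is closed under adding
  one bit and under unions of countable chains. If $\sigma, \tau \in T$, then
  $\sigma * \tau$ inherits the requirement at $\xi$ from $\sigma$ when
  $\xi \leq \dom(\sigma)$, and from $\tau$ otherwise.

  We show by induction that $|T_\xi| \leq \omega_1$. Only limit $\xi$ need attention, and
  there $|T_{<\xi}| \leq \omega_1$ by the inductive hypothesis. If $\xi$ has cofinality
  $\omega$, then each node of $T_\xi$ is the union of a countable subset of $T_{<\xi}$, and
  $\CH$ applies. If $\xi$ has cofinality $\omega_1$, then each node of $T_\xi$ equals
  $\sigma * \tau$ for some $\sigma \in T_{<\xi}$ and $\tau \in A_\xi$.
\end{proof}

\section{Schemes and V\"a\"an\"anen's game} \label{section: schemes}

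We need the game of \cite{vaananen} only for length $\omega_1$.

\begin{definition}
  Let $E \subseteq \Baire$ and $x_0 \in E$. The game $G(E, x_0, \omega_1)$ has one round
  for each $\xi$ with $1 \leq \xi < \omega_1$. In round $\xi$, Player I names
  $\alpha_\xi < \omega_2$, keeping the sequence of these ordinals increasing and
  continuous. Player II must answer with a point $x_\xi \in E$ such that
  \[
    x_\xi \in N_{x_\eta \rest \alpha_{\eta+1}} \setminus \{x_\eta\}
    \quad \text{for all } \eta < \xi,
  \]
  and wins by answering in every round. A closed set $E$ is \emph{$\omega_1$-perfect} if
  Player II has a winning strategy from each starting point $x_0 \in E$.
\end{definition}

\begin{definition}
  Let $E \subseteq \Baire$ and $g : E \to \Baire$. A \emph{scheme} for $g$ is a family
  $\langle B_r \mid r \in \Q \rangle$ of subsets of $E$, indexed by a countably closed
  poset $\Q$, such that, for all $r \in \Q$:
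  \begin{enumerate}
    \item[(S1)] if $s \leq r$, then $B_s \subseteq B_r$;
    \item[(S2)] if $x \in B_r$ and $\alpha < \omega_2$, then
    $B_s \subseteq N_{x \rest \alpha}$ for some $s \leq r$;
    \item[(S3)] $g$ takes at least two values on $B_r$.
  \end{enumerate}
\end{definition}

The next two propositions will give clauses (5) and (4) of Theorem A, respectively.

\begin{proposition} \label{prop: game}
  Suppose that $x_0 \in E \subseteq \Baire$ and that, for every $\alpha < \omega_2$, the
  identity function on $E \cap N_{x_0 \rest \alpha}$ has a scheme. Then Player II has a
  winning strategy in $G(E, x_0, \omega_1)$.
\end{proposition}

\begin{proof}
  Once $\alpha_1$ has been played, fix a scheme $\langle B_r \mid r \in \Q \rangle$ for the
  identity on $E \cap N_{x_0 \rest \alpha_1}$. Any point $x$ can be \emph{excluded} below
  any $r$, in the sense that $x \notin B_s$ for some $s \leq r$. Indeed, (S3) gives
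  $y \in B_r \setminus \{x\}$, and we apply (S2) to a basic neighborhood of $y$ that
  omits $x$.

  Player II chooses a decreasing sequence $\langle r_\xi \mid 1 \leq \xi < \omega_1 \rangle$
  such that
  \begin{equation} \label{eq: strategy}
    B_{r_{\eta+1}} \subseteq N_{x_\eta \rest \alpha_{\eta+1}} \setminus \{x_\eta\}
    \quad \text{for all } \eta < \omega_1,
  \end{equation}
  and in round $\xi$ plays any point $x_\xi$ of the nonempty set $B_{r_\xi}$. To obtain
  $r_1$, exclude $x_0$. To obtain $r_{\eta+1}$ for $\eta \geq 1$, apply (S2) to
  $x_\eta \in B_{r_\eta}$ and $\alpha_{\eta+1}$, and then exclude $x_\eta$. In limit rounds,
  take a lower bound. For $\eta < \xi$ we have
  $x_\xi \in B_{r_\xi} \subseteq B_{r_{\eta+1}}$, so all moves are legal by
  \eqref{eq: strategy}.
\end{proof}

\begin{proposition} \label{prop: image}
  Suppose that $\CH$ holds and $S \subseteq \Seq$ is an $\omega_2$-tree. Then no continuous
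  function $g : \Baire \to [S]$ has a scheme.
\end{proposition}

\begin{proof}
  Suppose that $\langle B_r \mid r \in \Q \rangle$ is a scheme for such a $g$. We choose
  $r_u \in \Q$ for $u \in {}^{<\omega_1}2$, decreasing along each branch. Let $r_\emptyset$
  be arbitrary, and take lower bounds at limits. Given $r_u$, use (S3) to find
  $x_0, x_1 \in B_{r_u}$ and $\beta_u < \omega_2$ with
  $g(x_0) \rest \beta_u \neq g(x_1) \rest \beta_u$. For $i < 2$, continuity and (S2) give a
  proper initial segment $\sigma_{u^\frown i}$ of $x_i$ and $r_{u^\frown i} \leq r_u$ such
  that
  \[
    g[N_{\sigma_{u^\frown i}}] \subseteq N_{g(x_i) \rest \beta_u}
    \quad \text{and} \quad
    B_{r_{u^\frown i}} \subseteq N_{\sigma_{u^\frown i}}.
  \]
  By $\CH$, some $\beta < \omega_2$ lies above all of the $\beta_u$.

  Let $z \in {}^{\omega_1}2$. The sets $B_{r_{z \rest \xi}}$ are nonempty and decreasing,
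  so the sequences $\sigma_{z \rest (\xi+1)}$, for $\xi < \omega_1$, are pairwise
  comparable. Choose $x_z \in \Baire$ extending all of them. Since $g$ is defined on the
  whole space, we obtain a node $g(x_z) \rest \beta \in S_\beta$. If $z \neq z'$ and $u$ is
  their longest common initial segment, then $g(x_z)$ and $g(x_{z'})$ differ below
  $\beta_u$. Hence $|S_\beta| \geq 2^{\omega_1}$, a contradiction.
\end{proof}

\section{A product of homogeneous trees} \label{section: model}

It remains to find a model that has both a Kurepa tree and enough schemes.

\begin{theorem} \label{thm: model}
  Let $\kappa$ be inaccessible. Then there is a forcing extension satisfying clauses
  (1)--(3) of Theorem A in which every continuous function $g : E \to \Baire$, with
  $E \subseteq \Baire$ closed and $|g[E]| > \omega_2$, has a scheme.
\end{theorem}

\begin{proof}
  After a preliminary forcing, $V$ satisfies $\GCH$. Let $\P$ be the set of guides of
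  successor length, ordered by end-extension. It is $\omega_2$-closed, has size $\omega_2$,
  and adds a guide $A$ of length $\omega_2$. In $V[A]$, define for $\alpha < \kappa$
  \[
    U^\alpha =
    \begin{cases}
      T^A & \text{if $\alpha$ is even,} \\
      {}^{<\omega_2}\alpha & \text{if $\alpha$ is odd.}
    \end{cases}
  \]
  By Lemma \ref{lemma: tree}, each of these trees is countably closed and homogeneous, and
  contains the zero sequences. For $I \subseteq \kappa$, let $\R_I$ be the set of all
  $r \in \prod_{\alpha \in I} U^\alpha$ such that
  $\supp(r) = \{\alpha \mid r(\alpha) \neq \emptyset\}$ has size at most $\omega_1$. Put
  $s \leq r$ if $r(\alpha) \sqsubseteq s(\alpha)$ for all $\alpha \in I$. Let $G$ be
  $\R_\kappa$-generic over $V[A]$. Our model is $W = V[A][G]$.

  \begin{claim} \label{claim: closed}
    $\P * \dot{\R}_\kappa$ has an $\omega_2$-closed dense subset of size $\kappa$.
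  \end{claim}

  \begin{proof}
    Let $D$ be the set of conditions $(a, \check{r})$, with $r \in V$, such that for some
    $\gamma$ the guide $a$ has length $\gamma + 1$ and every nonempty $r(\alpha)$ has length
    $\gamma$. Then $|D| = \kappa$. Given any condition $(a, \dot{r})$, the closure of $\P$
    lets us extend $a$ so that it decides $\dot{r}$ and is longer than all coordinates of
    the decided value. Padding the nonempty coordinates then gives an extension in $D$.

    Consider a decreasing sequence of at most $\omega_1$ conditions
    $(a^i, \check{r}^i) \in D$, where $a^i$ has length $\gamma_i + 1$. Let
    $\gamma = \sup_i \gamma_i$ and $r(\alpha) = \bigcup_i r^i(\alpha)$. Then
    $|\supp(r)| \leq \omega_1$, and each nonempty $r(\alpha)$ has length $\gamma$. If
    $\gamma = \gamma_i$ for some $i$, let $a = a^i$. Otherwise, let $a$ extend
    $\bigcup_i a^i$ by one entry $a_\gamma$, consisting of the zero sequence and the
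    sequences $r(\alpha)$ for even $\alpha \in \supp(r)$. In both cases $r(\alpha) \in T^a$
    for all even $\alpha$, so $(a, \check{r})$ is a lower bound in $D$.
  \end{proof}

  Thus $W$ has no new $\omega_1$-sequences of elements of $V$. In particular, $\omega_1$,
  $\omega_2$ and $\Seq$ are unchanged, and $\GCH$ still holds below $\omega_2$. Since
  $\kappa$ is inaccessible in $V[A]$ and each $U^\alpha$ has size less than $\kappa$, the
  $\Delta$-system lemma shows that $\R_\kappa$ is $\kappa$-cc, and hence so is
  $\P * \dot{\R}_\kappa$. Each odd coordinate $\alpha$ adds a surjection from $\omega_2$
  onto $\alpha$, so $\kappa = \omega_3$ in $W$. Counting nice names gives
  $(2^\nu)^W \leq (\kappa^\nu)^V$ for $\nu = \omega_2$ and for all cardinals
  $\nu \geq \kappa$, so $W$ satisfies $\GCH$. Finally, every node of $T^A$ can be padded and
  has two immediate successors. By genericity, the even coordinates therefore add $\kappa$
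  distinct cofinal branches, and $T^A$ is $\omega_2$-Kurepa in $W$.

  Now let $g : E \to \Baire$ in $W$ be as in the statement, and put
  \[
    Z = \{(x \rest \alpha, g(x) \rest \alpha) \mid x \in E, \ \alpha < \omega_2\}.
  \]
  The graph of $g$ is closed, so for all $x, y \in \Baire$ in $W$,
  \begin{equation} \label{eq: graph}
    x \in E \text{ and } g(x) = y
    \quad \Longleftrightarrow \quad
    \forall \alpha < \omega_2 \ (x \rest \alpha, y \rest \alpha) \in Z.
  \end{equation}
  As $Z$ is a subset of a ground model set of size $\omega_2$, the chain condition gives
  $\delta < \kappa$ such that $Z \in M = V[A][G_\delta]$, where $G_\delta$ is the
  restriction of $G$ to $\R_\delta$. By the product lemma, $W = M[H]$, where $H$ is generic
  over $M$ for $\Q = \R_{[\delta, \kappa)}$. The poset $\Q$ is countably closed in $W$,
  because a countable decreasing sequence lies in $V$ and its coordinatewise union is a
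  condition.

  \begin{claim} \label{claim: generics}
    Every $r \in \Q$ belongs to a filter $K \in W$ that is $\Q$-generic over $M$.
  \end{claim}

  \begin{proof}
    By padding and genericity, some member of $H$ is at least as long as $r$ in every
    coordinate. Truncating it, we obtain $p \in H$ with
    $\dom(p(\alpha)) = \dom(r(\alpha))$ for all $\alpha$. By homogeneity,
    \[
      q \longmapsto \langle r(\alpha) * q(\alpha) \mid \delta \leq \alpha < \kappa \rangle
    \]
    is an isomorphism from the conditions below $p$ onto the conditions below $r$; its
    inverse writes $p$ back. This isomorphism lies in $M$, so the image of
    $\{q \in H \mid q \leq p\}$ generates a filter as required.
  \end{proof}

  Since $\kappa$ is inaccessible in $M$, the set $M \cap \Baire$ has size at most $\omega_2$
  in $W$. Hence $g(x) \notin M$ for some $x \in E$. We can therefore fix $\Q$-names
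  $\dot{x}, \dot{y} \in M$ for elements of $\Baire$, and a condition $r_0 \in \Q$ forcing
  over $M$ that $\dot{y} \notin M$ and that $(\dot{x}, \dot{y})$ satisfies the right side of
  \eqref{eq: graph}. In $W$, define for $r \leq r_0$
  \[
    B_r = \{\dot{x}^K \mid K \in W \text{ is $\Q$-generic over } M \text{ and } r \in K\}.
  \]
  For each such $K$, \eqref{eq: graph} shows that $\dot{x}^K \in E$ and
  $g(\dot{x}^K) = \dot{y}^K$.

  We check that $\langle B_r \mid r \leq r_0 \rangle$ is a scheme for $g$. Clause (S1) is
  immediate. For (S2), let $x = \dot{x}^K$ with $r \in K$, and let $\alpha < \omega_2$. The
  sequence $\sigma = x \rest \alpha$ lies in $V$, so some $s \leq r$ in $K$ forces
  $\check{\sigma} \sqsubseteq \dot{x}$. Then $B_s \subseteq N_\sigma$. For (S3), recall that
  $r$ forces $\dot{y} \notin M$. So, for some $\beta < \omega_2$, two extensions of $r$
  decide $\dot{y}(\beta)$ differently. Applying Claim \ref{claim: generics} to each of them
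  gives two points of $B_r$ at which $g$ has different values.
\end{proof}

\begin{proof}[Proof of Theorem A]
  Work in the model of Theorem \ref{thm: model}, where (1)--(3) hold. If
  $S \subseteq \Seq$ is $\omega_2$-Kurepa, then a continuous surjection from $\Baire$ onto
  $[S]$ would have a scheme, contrary to Proposition \ref{prop: image}. This proves (4).

  For (5), let $E$ be closed, and let $X$ be the union of those sets $E \cap N_\sigma$ that
  have size at most $\omega_2$. Then $E \setminus X$ is closed, and $|X| \leq \omega_2$
  because $|\Seq| = \omega_2$. Let $x_0 \in E \setminus X$ and $\alpha < \omega_2$. The set
  $E \cap N_{x_0 \rest \alpha}$ has more than $\omega_2$ points, and hence so does the closed
  set $(E \setminus X) \cap N_{x_0 \rest \alpha}$. The identity on the latter set therefore
  has a scheme. By Proposition \ref{prop: game}, $E \setminus X$ is $\omega_1$-perfect.
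\end{proof}

\section{Open questions} \label{section: questions}

Lambie-Hanson and Stejskalov\'a ask in \cite[\S 8]{lhs} whether clauses (2)--(4) of
Theorem A already imply that $\omega_3$ is inaccessible in $L$. The proof above does not
address this. It does suggest a second question. Clause (5) used schemes only for identity
functions, whereas clause (4) used them for arbitrary continuous functions, and we do not
know whether this difference is essential.

\begin{question}
  Assume $\GCH$. Does clause (5) of Theorem A imply clause (4)?
\end{question}

\end{document}
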